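\documentclass[11pt,fleqn]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[small]{caption}
\renewcommand{\arraystretch}{1.5}
\begin{document}
\title{{\sf Diagrammatic Renormalization of Baryon and Multiquark QCD Sum-Rules\\ at Next-to-Next-to-Leading Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
QCD sum-rule studies of light baryons, tetraquarks, and pentaquarks use perturbative correlation functions that are known at next-to-leading order, where the corrections are often large. Diagrammatic renormalization is extended here to the next order. The complete ${\cal O}(\alpha_s^2)$ correlation function is obtained in closed form for every derivative-free, flavour-traceless, colour-singlet current of massless quarks, for any number of quarks and with operator mixing included. Its logarithm is a sum of one-, two-, and three-line colour-spin operators. The three-line terms, finite parts included, follow from the counterterm subdiagrams once these are kept to one more order in $\epsilon$. The two-line terms then follow from known mesonic correlation functions. Explicit results are given for the nucleon and decuplet currents and for scalar tetraquark currents. The calculation is benchmarked against two-loop anomalous dimensions of three- and four-quark operators and against a three-loop finite part in heavy-quark effective theory.
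\end{abstract}

\section{Introduction}

\noindent
QCD sum-rules extract hadronic masses and couplings from correlation functions of composite operators \cite{SVZ}. For light mesonic currents, the perturbative term is known through order $\alpha_s^3$ or $\alpha_s^4$ \cite{CM}. Much less is known for currents with three or more quarks. The next-to-leading order (NLO) correction to the nucleon currents \cite{Ioffe,CDKS} was found more than thirty years ago \cite{Jamin,OPS} (see also Ref.~\cite{Gruber}). Groote, K\"orner, and collaborators later assembled NLO pentaquark and tetraquark correlation functions from position-space propagator and dipropagator modules \cite{GKP,GKN}. These corrections can be as large as the leading-order (LO) term, so the next order is needed to assess them.

Two obstacles arise at next-to-next-to-leading order (NNLO). The correlation function of an $N$-quark current involves $(N+1)$-loop diagrams, and the current mixes with a growing set of physical and evanescent operators. De Oliveira, Harnett, Palameta, and Steele \cite{dOHPS} showed in two-loop examples that the mixing can be bypassed by diagrammatic renormalization \cite{Collins}, and they proposed the method for NLO multiquark sum-rules. Recent diquark and tetraquark analyses remain at NLO \cite{bc,LaiJin}, while NNLO tetraquark estimates assume factorization into bilinear correlation functions \cite{Narison}. Anomalous dimensions are known to two loops for four-quark operators \cite{BMU} and to three loops for three-quark operators \cite{PS,KM,Gracey3q,KV}, but they fix only the logarithms. To our knowledge, the complete NNLO term has not been published for any light baryon or multiquark current.

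This paper determines that term for all $N$. The result is stated in Section~\ref{method_sec} and derived in Section~\ref{calc_sec}, and benchmarks and sum-rule applications follow in Section~\ref{app_sec}. Several ingredients are taken from earlier work. The open-index modules of Refs.~\cite{GKP,GKN} are the NLO form of the decomposition used below, and a similar classification by the number of interacting lines appears in ${\cal N}=4$ super-Yang-Mills theory \cite{Bianchi}. The subtraction scheme is that of Kr\"ankl and Manashov \cite{KM}. Taking a logarithm to isolate connected terms is familiar from non-abelian exponentiation \cite{webs}. Radial quantization of many-particle operators (see e.g., Ref.~\cite{BCMR}) and adiabatic switching \cite{GL} are also standard, and they are combined here to obtain finite parts.

\section{Diagrammatic Renormalization of Multiquark Correlation Functions}
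\label{method_sec}

\noindent
We work in Euclidean space with $D=4-2\epsilon$ (opposite in sign to Ref.~\cite{dOHPS}), bare coupling $g$, and $\overline{\rm MS}$ scale $\nu$. The notation is
\begin{equation}
a=\frac{\alpha_s(\nu)}{4\pi}\,,\quad L=\log\frac{\nu^2x^2e^{2\gamma_E}}{4}\,,\quad
\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f\,,\quad \Omega=\frac{2\pi^{D/2}}{\Gamma(D/2)}\,,
\end{equation}
and $\gamma_{\mu\nu\ldots}$ denotes an antisymmetrized product of Dirac matrices.

A derivative-free current is a contraction of $O=\psi_1\otimes\cdots\otimes\psi_N$ with a constant tensor, antisymmetrized in identical quarks. Antiquarks are written as charge-conjugate fields, and $T_i^a$ is the colour generator of line $i$. The current is taken to be a colour singlet, so that
\begin{equation}
\sum_{k\ne i}t_{ik}=-C_F\,,\qquad t_{ik}=T^a_iT^a_k\,.
\label{colour}
\end{equation}
It is also taken to be flavour-traceless: contracting any quark flavour index with any antiquark flavour index gives zero. No quark line can then begin and end on the same current. This covers all baryons and dibaryons, and the flavour-exotic multiplets of tetraquarks and pentaquarks. The correlation functions of all such currents are contractions of
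\begin{equation}
\langle O(x)\bar O(0)\rangle=S(x)^{\otimes N}\,\Pi(x)\,,\qquad S(x)=\frac{\slashed x}{\Omega|x|^D}\,,
\end{equation}
where $\Pi=1+{\cal O}(a)$ is a matrix in colour and spin.

For $x\neq0$, diagrammatic renormalization subtracts the Lagrangian subdivergences and the subdiagrams containing one current. We reduce each subdiagram to antisymmetrized products of Dirac matrices and subtract the poles of their coefficients \cite{KM}. The renormalized $\Pi$ can then be contracted in four dimensions, so Fierz identities hold. The counterterm diagrams sum to $\Pi=Z\Pi_BZ^\dagger$, where $\Pi_B$ is the bare matrix. The one-loop $Z$ is self-adjoint, so the commutators in the Baker-Campbell-Hausdorff formula cancel at second order and
\begin{equation}
\log\Pi=\log\Pi_B+\log Z+\log Z^\dagger+{\cal O}(a^3)\,.
\label{additive}
\end{equation}
Renormalization of the logarithm is therefore additive, even when operators mix.

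The spin dependence is expressed through
\begin{equation}
H_{ij}=-\tfrac14\gamma^{(i)}_{\mu\nu}\gamma^{(j)}_{\mu\nu}\,,\qquad
K_{ij}=H_{ij}+\gamma^{(i)}_{\mu\nu}\gamma^{(j)}_{\mu\rho}\frac{x_\nu x_\rho}{x^2}\,,\qquad
Y_{ijk}=[t_{ij},t_{ik}]\,[H_{ij},H_{ik}]\,.
\end{equation}
In four dimensions, let $\vec\sigma_i$ generate the rotations of line $i$ that leave $x$ fixed. Then $(H_{ij},K_{ij})=(\vec\sigma_i\cdot\vec\sigma_j,0)$ for equal chiralities and $(0,\vec\sigma_i\cdot\vec\sigma_j)$ for opposite chiralities. The operator $Y_{ijk}$ is totally symmetric.

The main result of this paper is
\begin{gather}
\log\Pi=a\left(c_1-\gamma_1L\right)+a^2\left[c_2+\left(\beta_0c_1-\gamma_2\right)L-\tfrac12\beta_0\gamma_1L^2\right]+{\cal O}(a^3)\,,
\label{main}\\
c_1=3NC_F+\sum_{i<j}tH\,,\qquad \gamma_1=-2\sum_{i<j}tH\,,
\label{nlo}\\
\begin{split}
\gamma_2={}&-\tfrac32NC_F^2+\sum_{i<j}\Big[8C_FtH+t^2(3-6H-5H^2)-\tfrac23C_AtH(16+3H)-\beta_0t\left(3+\tfrac13H\right)\Big]\\
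&+{\sum}'\{t_{ij},t_{ik}\}\left(H_{jk}-\tfrac12\{H_{ij},H_{ik}\}\right)-3\sum_{i<j<k}Y_{ijk}\,,
\end{split}
\label{gamma2}\\
\begin{split}
c_2={}&-\tfrac{55}{8}NC_F^2+\sum_{i<j}\Big\{-2C_FtH+t^2\left[-\tfrac{61}{8}+10H+\left(\tfrac{61}{12}-4\zeta_3\right)H^2\right]\\
&+C_At\left[-\tfrac{43}{4}+\left(\tfrac{98}{9}-12\zeta_3\right)H+\left(\tfrac{19}{6}-2\zeta_3\right)H^2\right]
+\beta_0t\left[-\tfrac{47}{4}+12\zeta_3-\tfrac{53}{36}H+\tfrac12K\right]\Big\}\\
&+{\sum}'\{t_{ij},t_{ik}\}\left(-\tfrac12H_{jk}+\tfrac38\{H_{ij},H_{ik}\}\right)+\tfrac{21}{8}\sum_{i<j<k}Y_{ijk}\,.
\end{split}
\label{c2}
\end{gather}
The labels $ij$ are suppressed in the pair sums, and $\sum'$ runs over all $i$ and over $j<k$ with $j,k\ne i$. Equation~\eqref{nlo} is the NLO result of Refs.~\cite{GKP,GKN} in the present notation, and $\gamma_2$ is the self-adjoint part of the two-loop anomalous dimension. The constant $c_2$ is new.

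The derivation uses a conformal map that sends $x$ to infinity,
\begin{equation}
y=\frac{z/z^2-x/x^2}{|z/z^2-x/x^2|^2}=|x|\,e^\tau n\,,\qquad \tau=\log\frac{|z|}{|z-x|}\,,\qquad n^2=1\,.
\end{equation}
The two currents then lie at the ends of the cylinder $\mathbb R\times S^{D-1}$. The massless Dirac operator is conformally covariant for every $D$. With $\psi=|y|^{1-D}\slashed n\chi$, the Dirac equation in a background field becomes
\begin{equation}
(\partial_\tau+\Lambda+V)\chi=0\,,\qquad \Lambda=-\gamma_{\mu\nu}y_\mu\frac{\partial}{\partial y_\nu}\,,\qquad V=-ig|y|\slashed A\slashed n\,.
\label{dirac}
\end{equation}
If $P_l$ is a homogeneous polynomial of degree $l$ solving the free Dirac equation, then $\Lambda=l$ on $P_l$ and $\Lambda=-(l+D-1)$ on $\slashed nP_l$. The normalized propagator $U=S(x)^{-1}S(x,0|A)$ is the amplitude for the $\Lambda=0$ mode to pass from $\tau=-\infty$ to $\tau=+\infty$.

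The gluon action is conformally invariant only for $D=4$, but this is enough. Suppose that a contribution of order $g^{2k}$ to $\log\Pi_B$ has the form $-\int d\tau\,e(\tau,\epsilon)$, with $e$ continuous at $\epsilon=0$, and that
\begin{enumerate}
\item[(a)] $e(\tau,0)$ is independent of $\tau$;
\item[(b)] $e(\tau,\epsilon)=E(\epsilon)\,e^{-2k\epsilon|\tau|}+{\cal O}(e^{-c|\tau|})$ for some $c>0$, uniformly for small $\epsilon\ge0$.
\end{enumerate}
By (a), the remainder in (b) is constant at $\epsilon=0$, and hence zero. Dominated convergence then gives
\begin{equation}
-\int d\tau\,e(\tau,\epsilon)=-\frac{E(\epsilon)}{k\epsilon}+o(1)\qquad(\epsilon\to0)\,.
\label{rule}
\end{equation}
For a connected term without other subdivergences, (b) is the short-distance expansion. Its leading term at $r=|z|\ll|x|$ is the subdiagram containing the current at the origin, which scales as $(g^2r^{2\epsilon})^k$, and the corrections are suppressed by $r/|x|$ up to logarithms. The region near $x$ gives the adjoint, and every $E$ below is self-adjoint. Thus, whenever (a) holds, the counterterm subdiagram determines the finite part as well as the pole.

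\section{Multiquark Correlation Functions at NNLO}
\label{calc_sec}

\subsection{Gluon Exchange and Colour Reduction}

\noindent
We use Landau gauge, where the massless one-loop self-energy vanishes for all $D$. The first-order term of $U$ is $igT^a\int A^a_\mu J_\mu$, with
\begin{equation}
J_\mu=S(x)^{-1}S(x-z)\gamma_\mu S(z)=j_\mu+b_\mu\,.
\end{equation}
In the $y$ coordinates, $j_\mu=n_\mu/(\Omega|y|^{D-1})$ and $b_\mu=\gamma_{\mu\nu}n_\nu/(\Omega|y|^{D-1})$. The spin-independent part $j$ is the same for every line and obeys $\partial\cdot j=\delta(z)-\delta(z-x)$. The spin part $b$ is conserved.

A line $k$ that emits one gluon acts on the other lines as the external field
\begin{equation}
igA^a_\mu=T^a_k\big(s_\mu+B^{(k)}_\mu\big)\,,\qquad s=-g^2\Delta*j^T\,,\qquad B^{(k)}=-g^2\Delta*b^{(k)}\,,
\end{equation}
where $\Delta$ is the massless scalar propagator and $j^T$ is the transverse part of $j$. The leading singularities of $j$ are longitudinal, so $s$ decays exponentially at both ends of the cylinder. For $r\ll|x|$, solving $\partial^2B=g^2b$ gives
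\begin{equation}
B_\mu=-\kappa(r)\frac{\gamma_{\mu\nu}n_\nu}{r}\,,\qquad
\kappa(r)=\frac{g^2r^{2\epsilon}}{2(D-2)\Omega}\,,\qquad
\kappa\equiv\kappa(|x|)=2ae^{\epsilon L}\left[1+{\cal O}(\epsilon^2)\right]+{\cal O}(a^2)\,.
\label{field}
\end{equation}
At $D=4$, Maxwell's equations are conformally invariant, so \eqref{field} in the $y$ coordinates is the exact field up to a gradient. By covariance, the gauge function is proportional to $\gamma_{\alpha\beta}z_\alpha x_\beta$, and it vanishes at both currents. We remove this gradient from $B$. At $D=4$ the field is then static on the cylinder, which is property (a).

At NLO, $\int s\cdot b=\int j\cdot B=0$ because no antisymmetric tensor can be built from $x$ alone. The Appendix gives $\int j\cdot s=-6a$. The spin term has $E=-4\kappa\,t_{ij}H_{ij}/D$, so \eqref{colour} and \eqref{rule} give
\begin{equation}
\log\Pi_B=3NC_Fa+ae^{\epsilon L}\left(\frac2\epsilon+1\right)\sum_{i<j}t_{ij}H_{ij}+{\cal O}(a\epsilon,a^2)\,.
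\end{equation}
This reproduces \eqref{nlo}, including its finite part.

At NNLO, exchanges within disjoint pairs cancel in the logarithm, so at most three lines interact. Let $C_F^2\sigma$ be the abelian two-loop term of $\log\langle U\rangle$. For an abelian background ${\cal A}=igA$, let $\frac12X_i[{\cal A},{\cal A}]$ be the second-order term of $\log U_i$, with $X_i$ symmetric and bilinear. Let $C_F\Phi_i[{\cal A}]$ be the abelian one-loop correction to the first-order term. The order-$g^4$ terms of $\log\Pi_B$ are then of four kinds:
\begin{enumerate}
\item $C_F^2\sigma$ for each line, and $C_Ft_{ij}\Phi_i[s+B^{(j)}]$ for each ordered pair;
\item the three-line terms $\sum'\frac12\{t_{ij},t_{ik}\}X_i[s+B^{(j)},s+B^{(k)}]$;
\item three-line terms with colour factor $[t_{ij},t_{ik}]=if^{abc}T_i^aT_j^bT_k^c$, including the three-gluon vertex;
\item two-line terms with colour factors $t_{ij}^2$, $C_At_{ij}$, and $\beta_0t_{ij}$. The remaining one-line terms take this form by \eqref{colour}.
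\end{enumerate}
Equation~\eqref{colour} implies
\begin{equation}
\sum_{k\ne i,j}\tfrac12\{t_{ij},t_{ik}\}=-C_Ft_{ij}-t_{ij}^2\,,\qquad \sum_{k\ne i,j}[t_{ij},t_{ik}]=0\,.
\end{equation}
Since $s$ is the same for all lines, these sums can be performed wherever $s$ occurs. The second identity removes from kind 3 every term in which one of the three lines enters without its spin. The first identity converts kinds 1 and 2 into
\begin{equation}
NC_F^2\left(\sigma-\Psi[s]-\tfrac12X[s,s]\right)+\sum_{i\ne j}C_Ft_{ij}\Psi_i[B^{(j)}]
+{\sum}'\tfrac12\{t_{ij},t_{ik}\}X_i[B^{(j)},B^{(k)}]\,,
\label{reduced}
\end{equation}
plus further terms of kind 4, where $\Psi_i[{\cal A}]=\Phi_i[{\cal A}]-X_i[s,{\cal A}]$. Mesonic currents have no three-line terms and cannot distinguish $C_F^2$, $C_Ft_{ij}$, and $t_{ij}^2$. We therefore calculate \eqref{reduced} and kind 3 directly, and use mesons only for kind 4.

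\subsection{Three-Line Topologies}

\noindent
The remaining three-line terms describe line $i$ propagating in the fields $B^{(j)}$ and $B^{(k)}$, together with the three-gluon vertex evaluated on three such fields. Removing a gradient from $B$ does not change their sum. For the anticommutator, this is abelian gauge invariance. For the commutator, the variation of the quark-line terms cancels that of the three-gluon vertex by the field equation for $B$.

Let $V_0(\tau)$ be the matrix element of $V$ in the lowest mode, and let ${\cal G}$ be the propagator of \eqref{dirac} with that mode removed. The second-order term of $\log U$ is
\begin{equation}
\int d\tau_1d\tau_2\,\big\langle V(\tau_1){\cal G}(\tau_1-\tau_2)V(\tau_2)\big\rangle
+\frac12\int\limits_{\tau_1>\tau_2}d\tau_1d\tau_2\,[V_0(\tau_1),V_0(\tau_2)]\,,
\end{equation}
where $\langle\cdots\rangle$ is the average over $n$. Reflection in the plane midway between the currents leaves $b$ and $B$ invariant. Hence $V_0$ is even in $\tau$, and the second integral vanishes. In the first integral, ${\cal G}$ decays exponentially. With $\tau=(\tau_1+\tau_2)/2$, the two couplings give exactly $e^{-4\epsilon|\tau|}$ near the ends of the cylinder. Thus \eqref{rule} applies, and $E$ is the second-order energy shift in the static field \eqref{field}.

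This shift comes from a single intermediate level. Define
\begin{equation}
M_{\mu\nu}=-\kappa\sum_{j\ne i}t_{ij}\gamma^{(j)}_{\mu\nu}\,,\qquad v_\nu=\gamma^{(i)}_\mu M_{\mu\nu}\,,\qquad
m=\gamma^{(i)}_{\mu\nu}M_{\mu\nu}=4\kappa\sum_{j\ne i}t_{ij}H_{ij}\,.
\end{equation}
Then
\begin{equation}
V=\slashed n\,v\cdot n=-\frac mD+\slashed n\left(v_\nu+\gamma_\nu\frac mD\right)n_\nu\,.
\end{equation}
Because $\gamma_\nu v_\nu=-m$, the last term has the form $\slashed nP_1$, on which $\Lambda=-D$. Using $V^2=-(v\cdot n)^2$, the shift is
\begin{equation}
\frac{\langle V^2\rangle-\langle V\rangle^2}{D}=-\frac{1}{D^2}\left(v_\nu v_\nu+\frac{m^2}{D}\right).
\end{equation}
The terms bilinear in lines $j$ and $k$ follow from $\gamma^{(i)}_{\mu\nu}\gamma^{(j)}_{\nu\rho}\gamma^{(k)}_{\rho\mu}=-2[H_{ij},H_{ik}]$:
\begin{equation}
E_{i;jk}=\frac{4\kappa^2}{D^2}\{t_{ij},t_{ik}\}\left(H_{jk}-\frac2D\{H_{ij},H_{ik}\}\right)+\frac{2(D-4)\kappa^2}{D^3}Y_{ijk}\,.
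\label{Eijk}
\end{equation}

The three-gluon vertex contributes $-g\int f^{abc}\partial_\mu A^a_\nu A^b_\mu A^c_\nu$ to $\log\Pi_B$. Near the origin, $igA^a_\mu=M^a_{\mu\nu}n_\nu/r$ with $M^a_{\mu\nu}=-\kappa(r)\sum_jT_j^a\gamma^{(j)}_{\mu\nu}$. Radial derivatives drop out because $n\cdot A=0$. The angular average, restricted to three distinct lines, is
\begin{equation}
E_{3g}=-\frac{if^{abc}M^a_{\mu\nu}M^b_{\nu\rho}M^c_{\rho\mu}}{2D(D-2)\kappa}
=-\frac{6\kappa^2}{D(D-2)}\sum_{i<j<k}Y_{ijk}\,.
\label{E3g}
\end{equation}
Each $Y_{ijk}$ receives \eqref{Eijk} three times. Expanding $-E/(2\epsilon)$ gives the last three rows of Table~\ref{direct_tab}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Topology & Structure & Bare & $\gamma_2$ & $c_2$\\ \hline
One-line & $C_F^2$ & $\frac{3}{4\epsilon}-\frac{55}{8}$ & $-\frac32$ & $-\frac{55}8$\\ \hline
Vertex & $C_Ft_{ij}H_{ij}$ & $-\frac4\epsilon-2$ & $8$ & $-2$\\ \hline
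Three-line & $\{t_{ij},t_{ik}\}H_{jk}$ & $-\frac1{2\epsilon}-\frac12$ & $1$ & $-\frac12$\\ \hline
Three-line & $\{t_{ij},t_{ik}\}\{H_{ij},H_{ik}\}$ & $\frac1{4\epsilon}+\frac38$ & $-\frac12$ & $\frac38$\\ \hline
Three-line & $Y_{ijk}$ & $\frac3{2\epsilon}+\frac{21}8$ & $-3$ & $\frac{21}8$\\ \hline
\end{tabular}
\caption{Directly calculated NNLO terms of $\log\Pi$. The bare entries multiply $a^2e^{2\epsilon L}$, and the counterterm removes the pole. The vertex entry includes the corrections on both lines.}
\label{direct_tab}
\end{table}

\subsection{Vertex and One-Line Topologies}

\noindent
Write $\Psi[{\cal A}]=\int{\cal A}\cdot\delta J$. In the abelian theory, the factor $\exp(-ig\int j\cdot A)$ shifts the background field by $-s$. Hence $\delta J$ is the one-loop correction to the current carried by the gauge-invariant object $U\exp(-ig\int j\cdot A)$. It is finite at $\epsilon=0$, independent of the gauge fixing, and free of vacuum polarization. It is therefore conformally covariant at $D=4$. On the cylinder it is static and $SO(4)$-covariant, so it is a combination of $j$ and $b$ with constant coefficients. This establishes (a).

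For $r\ll|x|$, the field $s$ is negligible and $\delta J$ reduces to the vertex subdiagram with one quark momentum set to zero. With $q=k+p$, the integrals in the Appendix give
\begin{equation}
g^2\!\int\!\frac{d^Dk}{(2\pi)^D}\frac{\gamma_\alpha\slashed k\gamma_\mu\slashed q\gamma_\alpha-\gamma_\mu\slashed q\slashed k}{k^4q^2}
=\frac{(D-2)(D-4)}{2}\,g^2I_0\left(\gamma_\mu-\frac{p_\mu\slashed p}{p^2}\right).
\label{vertex}
\end{equation}
We attach the propagator $-i\slashed p/p^2$ and transform to position space, where a factor $(p^2)^{-\delta}$ multiplying a free propagator becomes
\begin{equation}
\left(\frac{r^2}{4}\right)^{\delta}\frac{\Gamma(D/2-\delta)}{\Gamma(D/2)\Gamma(1+\delta)}\,.
\label{FT}
\end{equation}
For $\delta=\epsilon$, this gives $\delta J_\mu=-\kappa(r)\,b_\mu$, exactly in $D$. Each of the two lines thus multiplies the NLO energy by $1-C_F\kappa$. The resulting $E=8\kappa^2C_Ft_{ij}H_{ij}/D$ gives the second row of Table~\ref{direct_tab}.

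At $D=4$, the same relation holds on the whole cylinder, so $\Psi[s]\propto\int s\cdot b=0$. The term $\frac12X[s,s]$ is finite and equals $6a^2$ (see the Appendix). The $C_F^2$ term of the bare two-loop Landau-gauge quark propagator, relative to the free propagator, is $a^2(\nu^2/p^2)^{2\epsilon}\left(\frac{3}{4\epsilon}+\frac58\right)$ \cite{prop}. Equation~\eqref{FT} with $\delta=2\epsilon$ turns this into $\sigma=a^2e^{2\epsilon L}\left(\frac3{4\epsilon}-\frac78\right)$. Subtracting $6a^2$ gives the first row of Table~\ref{direct_tab}.

\subsection{Two-Line Topologies}

\noindent
The terms of kind 4 are $\sum_{i<j}(t^2F_1+C_AtF_2+\beta_0tF_3)$. The $F$'s act only on the spins of lines $i$ and $j$ and do not depend on $N$. After renormalization, they conserve the chirality of each line and are invariant under parity and under rotations about $x$. Each is therefore fixed by four eigenvalues. These belong to the scalar ($H=-3$), tensor ($H=1$), longitudinal vector ($K=-3$), and transverse vector ($K=1$) mesonic correlation functions, for which $t=-C_F$.

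The published mesonic results are listed in Table~\ref{meson_tab}. Their subtraction scheme differs from ours because their Dirac matrices are contracted in $D$ dimensions. To convert them, we pass through an intermediate scheme, marked by a hat. The two-loop counterterms of a pair contain at most four Dirac matrices on each line, so they are quadratic in $H$. In the hatted scheme, the coefficients of $1$, $H$, and $H^2$ in the logarithm are pure poles:
\begin{equation}
\log\hat Z+\log\hat Z^\dagger=a\frac{\gamma_1}{\epsilon}+a^2\left(\frac{\gamma_2}{2\epsilon}-\frac{\beta_0\gamma_1}{2\epsilon^2}\right).
\label{Zhat}
\end{equation}
Together with \eqref{additive}, this gives the $L$-dependence in \eqref{main}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Current & $C_F^2$ & $C_FC_A$ & $C_F\beta_0$\\ \hline
 & Scalar & $-3$ & $-14$ & $-5$\\
$\gamma_2^{\rm mes}$ & Vector & $0$ & $0$ & $0$\\
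 & Tensor & $-19$ & $\frac{38}3$ & $\frac{13}3$\\ \hline
 & Scalar & $-\frac{79}4-36\zeta_3$ & $\frac{19}2-18\zeta_3$ & $\frac{23}4-12\zeta_3$\\
$c_2^{\rm mes}$ & Vector & $-6$ & $1$ & $\frac{21}2-12\zeta_3-\frac12K$\\
 & Tensor & $-\frac{125}{12}-4\zeta_3$ & $\frac{11}{18}+14\zeta_3$ & $\frac{443}{36}-12\zeta_3$\\ \hline
\end{tabular}
\caption{Conventional $\overline{\rm MS}$ results for flavour non-singlet mesonic currents, written in the form \eqref{main}. The NLO constants are $2C_F$, $3C_F$, and $6C_F$, respectively. The anomalous dimensions are from Ref.~\cite{BG}. The constants are the three-loop results of Refs.~\cite{Gracey2pt,CM}. For $SU(3)$ they are equivalent to Eqs.~(26)--(28) of Ref.~\cite{CM}, and their separation into colour factors follows from Ref.~\cite{Gracey2pt} through \eqref{spectral}.}
\label{meson_tab}
\end{table}

On the bilinear with $n$ antisymmetrized Dirac matrices, $H$ has the eigenvalue
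\begin{equation}
H=\tfrac14\left[D-(D-2n)^2\right]=h_0+\epsilon h_1-\epsilon^2\,,\qquad h_0=1-(n-2)^2\,,\quad h_1=\tfrac72-2n\,.
\label{eigen}
\end{equation}
We insert this into \eqref{Zhat}, with $\gamma_1=2C_FH$, and separate the poles from the finite terms:
\begin{equation}
\gamma_2(h_0)=\gamma_2^{\rm mes}+2\beta_0C_Fh_1\,,\qquad
\hat c_2=c_2^{\rm mes}+\tfrac12h_1\gamma_2'(h_0)+\beta_0C_F\,.
\end{equation}
The cases $n=0,1,2$ then give, for $N=2$,
\begin{gather}
\gamma_2=-C_F^2H(14+5H)+\tfrac23C_FC_AH(16+3H)+C_F\beta_0\left(3+\tfrac13H\right),
\label{gmes}\\
\begin{split}
\hat c_2={}&C_F^2\left[-\tfrac{33}2+7H+\left(\tfrac{61}{12}-4\zeta_3\right)H^2\right]
+C_FC_A\left[9-\left(\tfrac{80}9-12\zeta_3\right)H-\left(\tfrac{19}6-2\zeta_3\right)H^2\right]\\
&+C_F\beta_0\left[\tfrac{47}4-12\zeta_3+\tfrac{53}{36}H-\tfrac12K\right].
\end{split}
\label{cmes}
\end{gather}
The $\beta_0$ terms come from the exchange of a single gluon and must be linear in $H$. This holds in both equations, which checks the conversion.

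For $N=2$, the first two rows of Table~\ref{direct_tab} contribute $C_F^2(-3-8H)$ to $\gamma_2$ and $C_F^2(-\frac{55}4+2H)$ to $\hat c_2$. We subtract these from \eqref{gmes} and \eqref{cmes} and set $C_F=-t$ in the remainder. This determines the $F$'s and gives \eqref{gamma2}. The kind-4 part of $\hat c_2$ is
\begin{equation}
\begin{split}
&t^2\left[-\tfrac{11}4+5H+\left(\tfrac{61}{12}-4\zeta_3\right)H^2\right]
+C_At\left[-9+\left(\tfrac{80}9-12\zeta_3\right)H+\left(\tfrac{19}6-2\zeta_3\right)H^2\right]\\
&+\beta_0t\left[-\tfrac{47}4+12\zeta_3-\tfrac{53}{36}H+\tfrac12K\right].
\end{split}
\end{equation}

It remains to return to the scheme of Section~\ref{method_sec}. The products $H_{ij}H_{ik}$ reduce to antisymmetrized Dirac matrices with $D$-independent coefficients, so Table~\ref{direct_tab} is the same in both schemes. The only $D$-dependent reduction is
\begin{equation}
H^2=\tfrac1{16}\gamma_{\mu\nu\rho\sigma}\otimes\gamma_{\mu\nu\rho\sigma}-(D-2)H+\tfrac18D(D-1)\,.
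\end{equation}
By \eqref{Zhat}, the coefficient of $a^2H^2$ in $\hat Z$ is $t^2/(2\epsilon^2)-(5t^2+2C_At)/(4\epsilon)$. After reduction, $\hat Z$ therefore has the finite part $a^2\left[\frac14t^2-(5t^2+2C_At)\left(\frac12H-\frac7{16}\right)\right]$ for each pair, which is absent from $Z$. Removing it from both currents leaves $\gamma_2$ unchanged and gives
\begin{equation}
c_2=\hat c_2+\sum_{i<j}\left[t^2\left(5H-\tfrac{39}8\right)+C_At\left(2H-\tfrac74\right)\right].
\end{equation}
This is \eqref{c2}, and the derivation is complete.

\section{QCD Sum-Rule Applications}
\label{app_sec}

\noindent
Sum-rules require the spectral density $\rho(s)$. Consider a term of the correlation function that is a harmonic polynomial of degree $k$ in $x$ multiplied by $(x^2)^{-p}$, where $p=(3N+k)/2$, and set $p'=p-k-1$. Taking the Fourier transform and its discontinuity shows that a factor $e^{\delta L}$ multiplies the LO spectral density by $e^{\delta(\ell+2\gamma_E)}\Gamma(p)\Gamma(p')/[\Gamma(p-\delta)\Gamma(p'-\delta)]$, with $\ell=\log(\nu^2/s)$. Thus $\rho/\rho_{\rm LO}$ is obtained from $\Pi$ by
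\begin{equation}
L\to\ell+h\,,\qquad L^2\to(\ell+h)^2-\psi'(p)-\psi'(p')\,,\qquad h=\psi(p)+\psi(p')+2\gamma_E\,.
\label{spectral}
\end{equation}

\subsection{Heavy-Light Correlation Function in the Static Limit}
\label{hqet_sec}

\noindent
The first example tests the finite part of \eqref{rule} at NNLO against a result that was not used as input. In heavy-quark effective theory, the light quark is accompanied by a straight Wilson line. For the $C_F^2$ term, this amounts to replacing the compensating current $j$ by a static point charge on the sphere.

The difference between the two sources is a spin-independent Coulomb potential. Its harmonics $V_l$, $l\geq1$, satisfy
\begin{equation}
\langle V_l^2\rangle=\frac{4(D-2)^2\kappa^2d_l}{l^2(l+D-2)^2}\,,\qquad d_l=\frac{(2l+D-2)\Gamma(l+D-2)}{l!\,\Gamma(D-1)}\,.
\end{equation}
The term linear in this potential vanishes because $\delta J\propto b$. The weights \eqref{weights} give the second-order shift
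\begin{equation}
E=-4(D-2)^3\kappa^2\sum_{l\ge1}\frac{d_l}{l^3(l+D-2)^3}\,.
\label{Ehqet}
\end{equation}
We evaluate $-E/(2\epsilon)$ with \eqref{hqetsum} and add the first row of Table~\ref{direct_tab}. The $C_F^2a^2$ term in the logarithm of the renormalized correlation function is
\begin{equation}
\left(\frac{8\pi^2}3-\frac52\right)L-\left(\frac{103}8-\frac{20\pi^2}3+8\zeta_3+\frac{32\pi^4}{45}\right).
\end{equation}
This agrees with the three-loop result of Refs.~\cite{CG,Grozin}. It confirms the constant $-\frac{55}8$, as well as the use of \eqref{rule} for a quark line at second order in an external field.

\subsection{Light Baryon Correlation Functions}

\noindent
For baryons, $t_{ij}=-\frac23$ and $Y_{ijk}=0$. There are four independent currents up to flavour and parity \cite{KM}. With colour indices suppressed and $u$ a null vector, they are
\begin{equation}
\begin{split}
&\eta_I=(q_L^TCq_L)\,q_R\,,\qquad \eta_D=(q_L^TCq_L)\,q_L\,,\\
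&\eta_N=\slashed uq_L\otimes\slashed uq_L\otimes\slashed uq_R\,,\qquad
\eta_\Delta=\slashed uq_L\otimes\slashed uq_L\otimes\slashed uq_L\,.
\end{split}
\end{equation}
They correspond to the Ioffe current \cite{Ioffe}, the Dosch current \cite{CDKS}, the leading-twist nucleon current, and a decuplet current. The sums $(\sum H,\sum H^2)$ are respectively $(-3,9)$, $(-3,15)$, $(1,1)$, and $(3,3)$.

The operator $K$ contributes only to $\eta_N$. For a pair of opposite chirality, it replaces $\delta_{\mu\nu}-2x_\mu x_\nu/x^2$ by $\delta_{\mu\nu}+2x_\mu x_\nu/x^2$, so contraction with $u_\mu u_\nu$ sets $K=-1$ for each such pair. The results are given in Tables~\ref{const_tab} and~\ref{rho_tab}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Current & $\gamma_1$ & $c_1$ & $\gamma_2$ & $c_2$\\ \hline
$\eta_I$ & $-4$ & $14$ & $-\frac{76}3+\frac{16}3\beta_0$ & $29-52\zeta_3+\beta_0\left(\frac{185}9-24\zeta_3\right)$\\ \hline
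$\eta_D$ & $-4$ & $14$ & $-12+\frac{16}3\beta_0$ & $\frac{23}9-\frac{116}3\zeta_3+\beta_0\left(\frac{185}9-24\zeta_3\right)$\\ \hline
$\eta_N$ & $\frac43$ & $\frac{34}3$ & $\frac{92}9+\frac{56}9\beta_0$ & $-\frac{65}{27}+\frac{236}9\zeta_3+\beta_0\left(\frac{679}{27}-24\zeta_3\right)$\\ \hline
$\eta_\Delta$ & $4$ & $10$ & $36+\frac{20}3\beta_0$ & $-\frac{365}9+\frac{236}3\zeta_3+\beta_0\left(\frac{238}9-24\zeta_3\right)$\\ \hline
$J_V$ & $4$ & $14$ & $\frac13+\frac{26}3\beta_0$ & $\frac{131}{72}+28\zeta_3+\beta_0\left(\frac{617}{18}-32\zeta_3\right)$\\ \hline
\end{tabular}
\caption{Coefficients in \eqref{main} for the baryon currents and for the tetraquark current $J_V$ of Section~\ref{tetra_sec}.}
\label{const_tab}
\end{table}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Current & $k$ & $R_1$ & $R_2$ & $R_1/4$ & $R_2/16$\\ \hline
$\eta_I$ & 1 & $\frac{85}3$ & $\frac{4883}9-52\zeta_3-\frac{8\pi^2}3+\beta_0\left(\frac{2975}{36}-24\zeta_3-\frac{2\pi^2}3\right)$ & $7.08$ & $54.9$\\ \hline
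$\eta_D$ & 1 & $\frac{85}3$ & $\frac{1405}3-\frac{116}3\zeta_3-\frac{8\pi^2}3+\beta_0\left(\frac{2975}{36}-24\zeta_3-\frac{2\pi^2}3\right)$ & $7.08$ & $51.3$\\ \hline
$\eta_N$ & 3 & $\frac{313}{45}$ & $-\frac{19421}{2025}+\frac{236}9\zeta_3-\frac{8\pi^2}{27}+\beta_0\left(\frac{89371}{2700}-24\zeta_3+\frac{2\pi^2}9\right)$ & $1.74$ & $4.8$\\ \hline
$\eta_\Delta$ & 3 & $-\frac{47}{15}$ & $-\frac{30181}{225}+\frac{236}3\zeta_3-\frac{8\pi^2}3+\beta_0\left(\frac{9811}{900}-24\zeta_3+\frac{2\pi^2}3\right)$ & $-0.78$ & $-10.5$\\ \hline
$J_V$ & 0 & $-\frac{52}{15}$ & $\frac{53047}{1800}+28\zeta_3-\frac{8\pi^2}3+\beta_0\left(\frac{4097}{300}-32\zeta_3+\frac{2\pi^2}3\right)$ & $-0.87$ & $-8.0$\\ \hline
\end{tabular}
\caption{Spectral densities $\rho/\rho_{\rm LO}=1+R_1a+R_2a^2$ at $\nu^2=s$. The last two columns are the coefficients of $\alpha_s/\pi$ and $(\alpha_s/\pi)^2$ for $n_f=3$.}
\label{rho_tab}
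\end{table}

All four baryonic values of $\gamma_2$ agree with Eq.~(35) of Ref.~\cite{KM}, although no three-quark result entered the derivation. The NLO term also agrees with earlier work. Contracting the scalar diquark in $D$ dimensions shifts $c_1$ by $2th_1=-\frac{14}3$ [see \eqref{eigen}], which turns $R_1/4=\frac{85}{12}$ into the value $\frac{71}{12}$ of Refs.~\cite{Jamin,OPS}.

For the Ioffe current with $\alpha_s/\pi=0.1$ and $\nu^2=s$, the NLO and NNLO terms are $71\%$ and $55\%$ of the LO spectral density. The large NNLO term comes from the transformation \eqref{spectral}: at $L=0$, the position-space series is $1+3.50(\alpha_s/\pi)-0.63(\alpha_s/\pi)^2$.

\subsection{Scalar Tetraquark Correlation Functions}
\label{tetra_sec}

\noindent
Consider the flavour content $uu\bar d\bar d$, with quarks on lines 1 and 2. In the diquark colour basis $(6,\bar3)$ and the diquark spin basis $(0,1)$,
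\begin{equation}
\begin{split}
&t_{12}=\begin{pmatrix}\frac13&0\\0&-\frac23\end{pmatrix},\qquad
t_{13},t_{14}=\begin{pmatrix}-\frac56&\pm\frac1{\sqrt2}\\ \pm\frac1{\sqrt2}&-\frac13\end{pmatrix},\\
&\vec\sigma_1\cdot\vec\sigma_2=\begin{pmatrix}-3&0\\0&1\end{pmatrix},\qquad
\vec\sigma_1\cdot\vec\sigma_3,\ \vec\sigma_1\cdot\vec\sigma_4=\begin{pmatrix}0&\pm\sqrt3\\ \pm\sqrt3&-2\end{pmatrix}.
\end{split}
\end{equation}
Complementary pairs of lines have equal matrices. The current $J_V=(\bar d_L\gamma_\mu u_L)(\bar d_L\gamma_\mu u_L)$ is the $(6,0)$ state with opposite chiralities on the quark and antiquark lines. It renormalizes multiplicatively, and its results are included in Tables~\ref{const_tab} and~\ref{rho_tab}.

If all four lines have the same chirality, the $(6,0)$ and $(\bar3,1)$ currents mix. Normalizing both to the same LO correlation function gives
\begin{gather}
\Theta\equiv\sum_{i<j}tH=\begin{pmatrix}-2&2\sqrt6\\2\sqrt6&\frac43\end{pmatrix},\qquad c_1=16+\Theta\,,\qquad \gamma_1=-2\Theta\,,\\
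\gamma_2=\begin{pmatrix}-\frac{20}3&-4\sqrt6\\-4\sqrt6&-\frac{280}9\end{pmatrix}+\beta_0\left(8-\tfrac13\Theta\right),\\
c_2=\begin{pmatrix}-\frac{1715}{72}+\frac{92}3\zeta_3&\sqrt6\left(\frac{31}{18}-\frac{200}3\zeta_3\right)\\
\sqrt6\left(\frac{31}{18}-\frac{200}3\zeta_3\right)&-\frac{25}{36}-56\zeta_3\end{pmatrix}
+\beta_0\left(\tfrac{94}3-32\zeta_3-\tfrac{53}{36}\Theta\right).
\end{gather}
Here $\sum Y_{ijk}$ is purely off-diagonal, with entries $-8\sqrt6$.

These currents have the structure of $\Delta F=2$ operators. At $\beta_0=0$, a change of scheme alters the two-loop anomalous dimension only by a commutator with $\gamma_1$, so traces can be compared between schemes. We find $\gamma_2=\frac13$ for $J_V$. For the mixed pair, ${\rm tr}\,\gamma_2=-\frac{340}9$ and ${\rm tr}\,\gamma_1\gamma_2=\frac{6704}{27}$. All three values agree with Ref.~\cite{BMU}, and the last one tests the three-gluon vertex.

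\section{Discussion}

\noindent
In Ref.~\cite{dOHPS}, subdiagrams supply the poles needed to renormalize a bare diagram that is calculated separately. Equation~\eqref{rule} shows that they can do more. When a connected term is conformally invariant in four dimensions, the next order in $\epsilon$ of its subdiagram gives its finite part. The three-line terms, which would be four-loop integrals for a baryon, then reduce to the rational functions \eqref{Eijk} and \eqref{E3g}. Colour conservation relates everything else to the quark propagator, a one-loop vertex, a convergent sum, and mesonic correlation functions. No further integration is needed for pentaquarks or hexaquarks.

The benchmarks test different parts of the result. The baryon and tetraquark anomalous dimensions test every pole in Table~\ref{direct_tab}. The NLO constant and Section~\ref{hqet_sec} test the rule for finite parts and the one-line constant. The finite vertex and three-line entries follow from the same rule, but we know of no independent calculation with which to compare them.

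Beyond spectral densities, $\Pi^{-1/2}$ gives the two-loop conversion to position-space renormalization schemes of the type used on the lattice \cite{Xspace}. For baryons, $c_2$ and the three-loop anomalous dimensions \cite{Gracey3q,KV} together fix all logarithms at order $\alpha_s^3$.

The result applies to the perturbative term for massless quarks. Heavy quarks, annihilation diagrams for non-exotic multiquark flavours, and corrections to condensate terms are not covered. The last of these would be needed for a consistent NNLO determination of hadron masses, which is not attempted here.

\section{Appendix: Methodological Summary and Key Integrals}

\noindent
The NNLO spectral density of a given current is obtained in four steps.
\begin{enumerate}
\item {\bf Choose a basis.} Decompose the current into chiral fields and form the colour-singlet states, using four-dimensional Fierz identities as needed.
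\item {\bf Construct the matrices.} Evaluate $t_{ij}$ and $\vec\sigma_i\cdot\vec\sigma_j$, and check \eqref{colour}.
\item {\bf Assemble the correlation function.} Evaluate \eqref{nlo}--\eqref{c2} and exponentiate \eqref{main}. Operator products must be formed before projecting onto a Lorentz structure.
\item {\bf Find the spectral density.} Apply \eqref{spectral} to each harmonic structure.
\end{enumerate}

The one-loop integrals in \eqref{vertex}, with $q=k+p$ and measure $d^Dk/(2\pi)^D$, are
\begin{gather}
I_0=\int\frac1{k^2q^2}=\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{(4\pi)^{D/2}\Gamma(2-2\epsilon)}(p^2)^{-\epsilon}\,,\\
\int\frac{k_\alpha}{k^4q^2}=\frac{D-4}2I_0\frac{p_\alpha}{p^2}\,,\qquad
\int\frac{k_\alpha k_\beta}{k^4q^2}=\frac{I_0}4\left[\delta_{\alpha\beta}+(4-D)\frac{p_\alpha p_\beta}{p^2}\right].
\end{gather}

A spin-independent harmonic $V_l$ takes the lowest mode to the levels $\Lambda=l$ and $\Lambda=-(l+D-2)$. Since $\langle V_l\Lambda V_l\rangle=0$, their respective weights are
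\begin{equation}
w_+=\frac{l+D-2}{2l+D-2}\,,\qquad w_-=\frac{l}{2l+D-2}\,.
\label{weights}
\end{equation}

The field $s$ is needed only at $D=4$. Set $|x|=1$ and let $\theta$ be the angle between $n$ and $-x$. Define
\begin{equation}
\phi=|z||z-x|=\frac1{2\cosh\tau-2\cos\theta}=\sum_{l\ge0}e^{-(l+1)|\tau|}C_l\,,\qquad C_l=\frac{\sin(l+1)\theta}{\sin\theta}\,,\qquad\langle C_l^2\rangle=1\,.
\end{equation}
The longitudinal part of $j$ is $-\partial[z^{-2}-(z-x)^{-2}]/(2\Omega)$, which on the cylinder becomes $(\phi\nabla\sinh\tau-\sinh\tau\nabla\phi)/\Omega$. Hence
\begin{equation}
j^T_\tau=-\frac1\Omega\sum_{l\ge1}\rho_lC_l\,,\qquad \rho_l(\tau)=\tfrac12\left[(l+2)e^{-l|\tau|}-l\,e^{-(l+2)|\tau|}\right].
\end{equation}
The spatial part of $j^T$ is a gradient on the sphere. Thus $s$ is gauge-equivalent to a pure Coulomb potential, $s_\tau=8a\sum_l\rho_lC_l/[l(l+2)]$.

Let $m=l+1$, $P=l(l+2)$, and $Q=(l^2+\omega^2)[(l+2)^2+\omega^2]$. The Fourier transform of $\rho_l$ is $4mP/Q$. By \eqref{weights}, the part of the weighted propagator that is even in $\omega$ is $2P/Q$. Therefore
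\begin{gather}
\int j\cdot s=\int j^T\!\cdot s=-8a\sum_{l\ge1}\int\frac{d\omega}{2\pi}\frac{16m^2P}{Q^2}=-8a\sum_{l\ge1}\frac{4m^2+P}{2mP^2}\,,\\
\tfrac12X[s,s]=2048a^2\sum_{l\ge1}\int\frac{d\omega}{2\pi}\frac{m^2P}{Q^3}=12a^2\sum_{l\ge1}\frac{16m^4+4m^2P+P^2}{m^3P^4}\,.
\end{gather}
Both sums telescope. Let $u_k=l^{-k}-(l+2)^{-k}$ and $u_k'=l^{-k}-2(l+1)^{-k}+(l+2)^{-k}$, whose sums over $l\geq1$ are $1+2^{-k}$ and $1-2^{-k}$. The two summands are $\frac12u_2+\frac14u_1'$ and $u_4-\frac12u_3'-\frac12u_2+u_1'$, so the sums are $\frac34$ and $\frac12$. This gives $\int j\cdot s=-6a$ and $\frac12X[s,s]=6a^2$.

Finally, expanding \eqref{Ehqet} to first order in $\epsilon$ gives
\begin{equation}
\begin{split}
-\frac{E}{a^2e^{2\epsilon L}}&=128\sum_{l\ge1}\frac{m^2}{P^3}\left\{1-2\epsilon\left[\psi(m+1)+\gamma_E+\frac1{2m}-\frac3{m+1}\right]\right\}\\
&=16\zeta_2-4-2\epsilon\left(64\zeta_4+8\zeta_3-40\zeta_2+6\right).
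\end{split}
\label{hqetsum}
\end{equation}
The second line follows from $128m^2/P^3=16u_3-8u_1+8[l^{-2}+(l+2)^{-2}]$ and Euler's sum $\sum_{n\geq1}[\psi(n+1)+\gamma_E]/n^2=2\zeta_3$.

\end{document}
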